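\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Strong waves for the non-viscous inflow problem]
{Asymptotic stability of strong composite waves for the inflow problem
of the heat-conductive ideal gas without viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inflow problem on the half line for an ideal polytropic gas with
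heat conduction and no viscosity. Hou and Fan proved the stability of a weak
non-degenerate boundary layer superposed with a $3$-rarefaction wave. We prove,
for every $\ga>1$, the stability of the superposition of an expansive boundary
layer (degenerate or not), a $1$-rarefaction wave, a viscous contact wave and a
$3$-rarefaction wave, with no smallness assumption on the strength of any of the
four waves. Weak compressive layers are also allowed, so the theorem of Hou and
Fan is a special case. The proof is by the energy method.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The one-dimensional motion of a gas which conducts heat but has no viscosity is
governed by
\begin{equation}\label{1.1}
\left\{
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2+p)_x=0,\\
&\big(\rho(e+\tfrac{u^2}2)\big)_t+\big(\rho u(e+\tfrac{u^2}2)+pu\big)_x
=\kappa\theta_{xx},
\end{aligned}
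\right.\qquad x>0,\ t>0.
\end{equation}
The unknowns are the density $\rho>0$, the velocity $u$ and the temperature
$\theta>0$. The gas is ideal and polytropic:
\[
p=R\rho\theta,\qquad e=C_v\theta,\qquad C_v=\frac R{\ga-1},\qquad C_p=\ga C_v,
\]
with constants $R,\kappa>0$ and $\ga>1$. The initial data tend to a constant state
$(\rho_+,u_+,\theta_+)$ as $x\to+\infty$.

Two sound speeds play a role. The Euler system ($\kappa=0$) has the characteristic
speeds $u$ and $u\pm\sqrt{\ga R\theta}$, which determine the wave pattern at large
times. The first two equations of \eqref{1.1}, with $\theta$ regarded as given,
have the speeds $u\pm\sqrt{R\theta}$, which determine the number of boundary
conditions. As in \cite{HF}, we treat the case where both of the latter are
positive at the boundary:
\begin{equation}\label{1.2}
(\rho,u,\theta)(t,0)=(\rho_-,u_-,\theta_-),\qquad u_->\sqrt{R\theta_-}.
\end{equation}

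For the viscous and heat-conductive gas, the inflow problem was studied by
Huang--Li--Shi \cite{HLS} and Qin--Wang \cite{QW1,QW2}, who proved the stability
of combinations of a boundary layer, rarefaction waves and a viscous contact wave.
Huang--Kang--Lee--Oh \cite{HKLO} recently included a viscous shock. In these
results the boundary layer and the contact wave are weak. Wang--Yang--Yu
\cite{WYY} classified the large boundary layers of that system and pointed out
that their stability is largely open. By contrast, strong expansive layers of the
isentropic viscous gas have been known to be stable since Matsumura--Nishihara
\cite{MN}.

For the Cauchy problem, the stability theory of viscous contact waves
\cite{HMX,HLM} also assumes a small strength, and so do its recent versions with
large perturbations \cite{LL,WZ}. Strong contact waves of the viscous gas have been
considered in other settings: by Vasseur--Wang \cite{VW} in the limit of vanishing
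dissipation, and by Zheng \cite{Z} for a free boundary problem.

For the non-viscous system \eqref{1.1} on the whole line, Fan--Matsumura \cite{FM}
treated two shocks, Fan--Gong--Tang \cite{FGT} a contact wave with rarefaction
waves, and Guo--Li--Wu--Xu \cite{GLWX} generic Riemann solutions, all of small
strength. On the half line, Hou \cite{H} studied the rarefaction wave, and
Nakamura--Nishibata \cite{NN} studied weak boundary layers of symmetric
hyperbolic-parabolic systems. The work closest to ours is that of Hou and Fan
\cite{HF}. They found all boundary layers of \eqref{1.1} with inflow, and proved
that a \emph{weak, non-degenerate} layer superposed with a $3$-rarefaction wave is
stable, when $u^2$ lies strictly between $R\theta$ and $\ga R\theta$ at both end
states. They treated the viscous contact wave in \cite{HF2}.

It is then natural to ask whether the layer and the contact wave have to be weak.
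Our main result, Theorem \ref{main}, shows that no smallness of strength is needed
for patterns without compression. It improves the main theorem of \cite{HF} as
follows.
\begin{itemize}
\item Every expansive boundary layer is allowed, over the whole range in which
such layers exist. This includes the degenerate (transonic) layers.
\item The pattern may also contain a $1$-rarefaction wave and a viscous contact
wave, both of arbitrary strength.
\item No condition is imposed on the Mach number at the far field.
\end{itemize}
As in \cite{HF}, the perturbation is small, and the moving waves are initially
spread out by means of a small parameter $\eps$. For \emph{compressive} layers we
still need a small strength, and we do not treat shocks.

The proof has three main points. First, in terms of relative perturbations, the
entropy production of an expansive layer is a positive quadratic form at every
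amplitude. This follows from the inequality \eqref{key} for the heat flux. Second,
the entropy production of a strong contact wave has no sign and is of critical size.
The heat kernel inequality of \cite{HLM} absorbs it only if the strength is small.
We instead change the weight of the entropy mode, using an explicit positive
supersolution of the linearized diffusion equation (Lemma \ref{Lc}). The price is a
coupling between the entropy and the pressure, which turns out to be negligible
(Lemmas \ref{L2} and \ref{L3}). Third, all derivative estimates are closed without
smallness of the layer, by interpolation and by a weight which decreases across the
layer.

Several tools are borrowed. Dividing by a positive solution is the idea of the
general relative entropy method for scalar equations \cite{MMP}. Integrated weights
for the acoustic variables near a contact wave appear in \cite{HLM}, and widely
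smoothed contact waves in \cite{Hong}. The recovery of dissipation follows
\cite{SK}. The decreasing weight is of Goodman's type \cite{G}; see \cite{NZ} for
its use in boundary layers. The solution space, and the use of time derivatives to
control boundary values, come from \cite{HF}.

Section 2 constructs the waves and states the results. Section 3 contains the
stability proof.

\medskip
\noindent\emph{Notations.} We write $\|\cdot\|$ and $\|\cdot\|_j$ for the norms of
$L^2(\mathbb R_+)$ and $H^j(\mathbb R_+)$, and $s_+=\max(s,0)$. The symbol
$\partial^j$ stands for any derivative of order $j$ in $(t,\xi)$. The positive
constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, may depend on
$R,\ga,\kappa$ and on the states of the wave pattern. They do not depend on time,
on $\eps$, or on the solution.

\section{Boundary layer, Rarefaction wave, Contact wave and Main Results}

Let $v=1/\rho$, $z=(v,u,\theta)$ and $m=u_-/v_-$. Let $\xi=\int_0^x\rho\,dx'$ be
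the mass coordinate measured from the boundary, and put
\[
D=\partial_t+m\partial_\xi,\qquad p=\frac{R\theta}v,\qquad
Q=\frac{\kappa\theta_\xi}v .
\]
The inflow problem becomes
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&Dv-u_\xi=0,\qquad Du+p_\xi=0,\qquad C_vD\theta+pu_\xi=Q_\xi,\qquad \xi>0,\\
&z(t,0)=z_-,\qquad z(0,\xi)=z_0(\xi)\to z_+\quad(\xi\to+\infty),
\end{aligned}
\right.
\end{equation}
and the inequality in \eqref{1.2} reads $m^2v_->p_-$. For any profile, such as
$\bar z$ or $\hat z$, the corresponding pressure and heat flux carry the same
decoration.

\subsection{The existence of boundary layer}
We recall the layers of \cite[Proposition 2.1]{HF} in a form suited to our purpose.
Fix a state $z_b$ with $u_b=mv_b$ and
\begin{equation}\label{zb}
R\theta_b<u_b^2\le\ga R\theta_b,\qquad\text{that is,}\qquad p_b<m^2v_b\le\ga p_b .
\end{equation}
Set
\[
P(v)=p_b+m^2(v_b-v),\qquad
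g(v)=\frac m{\ga-1}\int_{v_b}^v\big(\ga P(s)-m^2s\big)\,ds .
\]
After one integration, the equations for a stationary solution $\bar z(\xi)$ which
tends to $z_b$ are
\begin{equation}\label{bl}
\bar u=m\bar v,\quad \bar p=P(\bar v),\quad \bar Q=g(\bar v),\qquad\text{so that}
\qquad \bar v'=-\frac{R\,\bar v\,g(\bar v)}{\kappa\,(m^2\bar v-P(\bar v))}.
\end{equation}
The denominator is positive exactly for $\bar v>v_*:=\frac12(v_b+p_b/m^2)$, and
$v_*<v_b$. On $(v_*,v_b)$ we have $g'>0$ and $g<0$. Hence every state $z_-$ in
\[
BL^+(z_b)=\big\{(v,\,mv,\,vP(v)/R):\ v_*<v\le v_b\big\}
\]
is joined to $z_b$ by a layer with $\bar z(0)=z_-$ and $\bar u'\ge0$. We call these
layers \emph{expansive}. Since $v_->v_*$ is just the condition \eqref{1.2}, there
are no others with $u_-\le u_b$. A nonconstant layer is degenerate if $g'(v_b)=0$,
that is, if $u_b^2=\ga R\theta_b$.

If $u_b^2<\ga R\theta_b$, then $v_b$ is an exponentially attracting equilibrium of
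\eqref{bl}. The states on the same curve with $v$ slightly larger than $v_b$ are
then joined to $z_b$ by \emph{compressive} layers, for which $\bar u'<0$. We denote
a short arc of such states by $BL^-(z_b)$. In all cases we put
\[
\delta=(u_--u_b)_+ .
\]
Thus $\delta=0$ for every expansive layer, however strong.

\subsection{The properties of boundary layer solution and first result}

\begin{Lemma}\label{Lb}
The layers above satisfy $m^2\bar v-\bar p\ge c$ and
\begin{equation}\label{bdec}
|\bar z-z_b|\lesssim(1+\xi)^{-1},\qquad
|\bar Q|+\sum_{j=1}^3|\partial^j\bar z|\lesssim|\bar u'|\lesssim(1+\xi)^{-2}.
\end{equation}
On $BL^-(z_b)$ the constants are independent of $\delta$, and
$|\bar u'|\lesssim\delta e^{-c\xi}$. Every expansive layer satisfies
\begin{equation}\label{key}
\bar Q^2\le\frac{\kappa}{2R}\,\bar p^{\,2}\,\bar u' .
\end{equation}
\end{Lemma}

\begin{proof}
The right side of the differential equation in \eqref{bl} is smooth on the closed
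interval between $v_-$ and $v_b$. Its only zero there is $v_b$, and this zero is
simple or double because $g''\ne0$. This gives all assertions except \eqref{key}.

For $s>v_*$ we have $\ga P(s)-m^2s<(\ga-1)P(s)$. So on an expansive layer
\[
|\bar Q|\le m\int_{\bar v}^{v_b}P(s)\,ds\le\frac{\bar p^{\,2}}{2m},
\qquad\text{while}\qquad
\frac\kappa R\,\bar u'=\frac{m\bar v\,|\bar Q|}{m^2\bar v-\bar p}\ge\frac{|\bar Q|}m .
\]
The product of these two bounds on $|\bar Q|$ is \eqref{key}.
\end{proof}

Perturbations $U=(\phi,\psi,\zeta)$ of a profile are sought in the space
\[
\mathbb X(0,T)=\big\{U\in C([0,T];H^2):\ U_t\in C([0,T];H^1),\ \
\zeta_\xi,\zeta_t\in L^2(0,T;H^2)\big\}.
\]
We measure the initial perturbation by
\[
N_0^2=\|U(0)\|_2^2+\|U_t(0)\|_1^2,
\]
where $U_t(0)$ is computed from the equations. The data are called
\emph{compatible} if $U(0)$ and $U_t(0)$ vanish at $\xi=0$. This is necessary for a
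solution in $\mathbb X(0,T)$ to exist. Our first result concerns a single layer.

\begin{Theorem}\label{tBL}
Let $\ga>1$, let $z_b=z_+$ satisfy \eqref{zb}, and let $z_-$ be any point of
$BL^+(z_+)$. Put $U=z-\bar z$. There is $\eta_0>0$ such that, for compatible data
with $N_0\le\eta_0$, problem \eqref{sys} has a unique global solution with
$U\in\mathbb X(0,T)$ for all $T$. Moreover,
\[
\sup_{t\ge0}\big(\|U\|_2+\|U_t\|_1\big)\le CN_0,\qquad
\lim_{t\to\infty}\sup_{\xi\ge0}|z(t,\xi)-\bar z(\xi)|=0 .
\]
\end{Theorem}

\subsection{Rarefaction waves and viscous contact wave}
Let $\lambda_1=-\sqrt{\ga p/v}$ and $\lambda_3=\sqrt{\ga p/v}$. Two states are joined
by an $i$-rarefaction wave if they lie on a curve of constant entropy along which
$du=-\lambda_i\,dv$, and $\lambda_i$ is larger at the right state. We assume
\eqref{1.2}, and we assume that $z_-$ and $z_+$ are connected through states
$z_b,z_l,z_r$ as follows. All five states have positive volume and temperature.
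\begin{itemize}
\item[(H1)] Either $z_b=z_-$, or \eqref{zb} holds and
$z_-\in BL^+(z_b)\cup BL^-(z_b)$.
\item[(H2)] Either $z_l=z_b$, or $u_b^2\ge\ga R\theta_b$ and a $1$-rarefaction wave
joins $z_b$ to $z_l$.
\item[(H3)] $u_l=u_r$ and $p_l=p_r=:p_c$.
\item[(H4)] Either $z_r=z_+$, or a $3$-rarefaction wave joins $z_r$ to $z_+$.
\end{itemize}
The inequality in (H2) says that $m+\lambda_1(z_b)\ge0$, so that the $1$-wave lies in
$\xi\ge0$. A wave of zero strength is understood to be constant. We write
$z_i^R(\xi/t)$, $i=1,3$, for the centered rarefaction waves.

For a small parameter $\eps>0$ we use from now on the variables
\begin{equation}\label{var}
\tau=t+\frac1\eps,\qquad x=\xi-m\tau,\qquad y=\frac x{\sqrt\tau},\qquad
W=\frac1{\tau+x^2}.
\end{equation}
The Eulerian coordinate will not appear again. Note that $Dx=0$.

We smooth the rarefaction waves in the manner of \cite{HMS,HF}. Fix $n>16$ and let
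\[
f_1(s)=c_1s_+^n\big(\tfrac m2-s\big)_+^n,\qquad
f_3(s)=c_3\big(s-\tfrac{3m}2\big)_+^ne^{-s},\qquad\int_{\mathbb R}f_i=1 .
\]
Let $w_i^-\le w_i^+$ be the values of $m+\lambda_i$ at the two ends of the $i$-wave,
and solve
\[
w_{it}+w_iw_{i\xi}=0,\qquad
w_i(0,\xi)=w_i^-+(w_i^+-w_i^-)\int_{-\infty}^{\eps\xi}f_i(s)\,ds .
\]
Define $\tilde z_i(t,\xi)$ as the point of the rarefaction curve at which
$m+\lambda_i=w_i(t,\xi)$. It solves the equations in \eqref{sys} with $\kappa=0$.

\begin{Lemma}\label{Lr}
Each $\tilde z=\tilde z_i$ equals its left state at $\xi=0$, where its derivatives of
orders $1,2,3$ vanish. Moreover $\tilde u_\xi\ge0$, and
\begin{gather*}
|\partial\tilde z|\lesssim\tau^{-1},\qquad\|\tilde z_\xi\|_{L^1}\lesssim1,\qquad
\|\tilde z_{\xi\xi}\|_{L^1}\lesssim\tau^{-1},\\
\sup_{t\ge0}\big(\|\partial^j\tilde z\|_{L^\infty}+\|\partial^j\tilde z\|\big)
+\Big(\int_0^\infty\|\partial^j\tilde z\|^2dt\Big)^{1/2}\lesssim\eps\qquad(j=2,3).
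\end{gather*}
Finally, $\sup_\xi|\tilde z_i(t,\xi)-z_i^R(\xi/t)|\to0$ as $t\to\infty$.
\end{Lemma}

\begin{proof}
For a nonconstant wave $w^-\ge0$, so $w=w^-$ on $\xi\le0$. This gives the first
assertion. Along the characteristic $\xi=\xi_0+tw(0,\xi_0)$, with
$f(\xi_0)=w_\xi(0,\xi_0)=O(\eps)$, we have $d\xi=(1+tf)\,d\xi_0$ and
\[
w_\xi=\frac f{1+tf},\qquad w_{\xi\xi}=\frac{f'}{(1+tf)^3},\qquad
w_{\xi\xi\xi}=\frac{f''}{(1+tf)^4}-\frac{3tf'^2}{(1+tf)^5}.
\]
Thus $0\le w_\xi\lesssim\tau^{-1}$. Since $f$ first increases and then decreases,
$\|w_{\xi\xi}\|_{L^1}=2\max w_\xi$. Integrating first in $t$,
\[
\int_0^\infty\|w_{\xi\xi}\|_1^2\,dt\lesssim
\int_{\{f>0\}}\Big(\frac{f'^2+f''^2}f+\frac{f'^4}{f^3}\Big)d\xi_0\lesssim\eps^2 .
\]
The bounds at a fixed time follow from the same formulas and $t/(1+tf)\le1/f$. They
pass to $\tilde z$, because $\tilde z$ is a smooth function of $w$,
$\tilde z_t=-w\tilde z_\xi$ and $\tilde u_\xi=\frac{2\tilde v}{\ga+1}w_\xi$. The last
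assertion follows from $w=w(0,\xi-tw)$.
\end{proof}

The viscous contact wave $z^c$ is defined as in \cite{HMX,HLM}. Let
$a=\kappa p_c/(RC_p)$, and let $\Theta(y)$ solve
\begin{equation}\label{Th}
a(\ln\Theta)''+\frac y2\,\Theta'=0,\qquad
\Theta(-\infty)=\theta_l,\quad\Theta(+\infty)=\theta_r .
\end{equation}
Set
\[
v^c=\frac{R\Theta}{p_c},\qquad u^c=u_l+\frac{Ra}{p_c}(\ln\Theta)_\xi,\qquad
\theta^c=\Theta,\qquad k(y)=\exp\Big(-\frac1{2a}\int_0^ys\,\Theta(s)\,ds\Big).
\]
Then $D\Theta=a(\ln\Theta)_{\xi\xi}$, and therefore
\begin{equation}\label{cid}
Dv^c=u^c_\xi,\qquad p_cu^c_\xi=R\,D\Theta,\qquad Q^c_\xi=C_p\,D\Theta .
\end{equation}
So $z^c$ solves the first and third equations of \eqref{sys}, and it leaves the
residual $Du^c$ in the second.

\begin{Lemma}\label{Lc}
For any $\theta_l,\theta_r>0$, problem \eqref{Th} has a smooth monotone solution. The
difference between $z^c$ and $z_l$ for $y<0$, or $z_r$ for $y>0$, is
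$O(e^{-cy^2})$, and
\begin{equation}\label{cdec}
|D^i\partial_\xi^j(v^c,\theta^c)|+\sqrt\tau\,|D^i\partial_\xi^ju^c|
\lesssim\tau^{-i-j/2}e^{-cy^2}\qquad(i+j\ge1).
\end{equation}
Furthermore, there are a constant $\mu>0$ and a smooth function
$\sigma(y)\ge\frac12$, such that $\sigma-1$ and its derivatives are $O(e^{-cy^2})$ and
\begin{equation}\label{super}
D(\Theta\sigma)-a\sigma_{\xi\xi}=\frac{\mu}{2\tau}\,\Theta k .
\end{equation}
\end{Lemma}

\begin{proof}
The differential equation in \eqref{Th} is equivalent to $(\ln\Theta)'=\alpha k$ for
a constant $\alpha$. So \eqref{Th} is the fixed point problem
\[
\ln\Theta(y)=\ln\theta_l+\ln\frac{\theta_r}{\theta_l}\,
\frac{\int_{-\infty}^yk}{\int_{-\infty}^\infty k}.
\]
For continuous $\Theta$ with values between $\theta_l$ and $\theta_r$, the function
$k$ lies between two fixed Gaussians. Hence Schauder's theorem applies in the uniform
norm. The decay estimates follow from $(\ln\Theta)'=\alpha k$.

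For a function $f(y)$ we have $D(\Theta f)-af_{\xi\xi}=\tau^{-1}\mathcal Lf$, where
$\mathcal Lf=-af''-\frac y2(\Theta f)'$. From $\Theta'=\alpha\Theta k$ and
$ak'=-\frac y2\Theta k$ we compute
\[
\mathcal L1=-\frac\alpha2\,y\Theta k,\qquad\mathcal Lk=\frac12\,\Theta k,\qquad
\mathcal L(yk)=y\Theta k .
\]
Hence
\[
\sigma=1+\Big(\mu+\frac{\alpha y}2\Big)k
\]
satisfies \eqref{super}. Choose $y_0$ so that $|\alpha y|k\le1$ for $|y|\ge y_0$, and
take $\mu=1+|\alpha|y_0$. Then $\sigma\ge\frac12$.
\end{proof}

\subsection{Composition waves}
Let $3\ell=\min\{m/2,-\lambda_1(z_l),\lambda_3(z_r)\}$. By construction,
$\tilde z_1=z_l$ for $x\ge-3\ell\tau$, and $\tilde z_3=z_r$ for $x\le3\ell\tau$.
Choose $\om_0\in C_c^\infty(-2\ell,2\ell)$ with $0\le\om_0\le1$ and $\om_0=1$ on
$[-\ell,\ell]$. Put
\[
\om=\om_0(x/\tau),\qquad\cK=\{|x|\le2\ell\tau\}\subset\{\xi\ge\tfrac23m\tau\}.
\]
The composite wave is
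\begin{equation}\label{ans}
\hat z=\bar z+z^o-z_b,\qquad
z^o=\begin{cases}\om z^c+(1-\om)\tilde z_1,&x\le0,\\
\om z^c+(1-\om)\tilde z_3,&x\ge0.\end{cases}
\end{equation}
Its residual $G=(G_0,G_1,G_2)$ is given by
\[
G_0=D\hat v-\hat u_\xi,\qquad G_1=D\hat u+\hat p_\xi,\qquad
G_2=C_vD\hat\theta+\hat p\hat u_\xi-\hat Q_\xi .
\]
From now on, $r$ denotes any function with $\|r(t)\|_{L^1}\lesssim\tau^{-7/8}$.

\begin{Lemma}\label{Le}
For small $\eps$, the functions $\hat v,\hat\theta$ lie between positive constants,
$\hat z(t,0)=z_-$, and $G=G_\xi=0$ at $\xi=0$. Moreover,
\begin{equation}\label{G}
\|G\|_{L^1}\lesssim\tau^{-7/8},\quad\|G\|_1\lesssim\eps,\quad
\int_0^\infty\!\big(\|(G_0,G_1)\|_2^2+\|G_2\|_1^2+\|G_{2t}\|^2\big)dt\lesssim\eps,
\end{equation}
and
\begin{equation}\label{split}
\begin{gathered}
|\bar u'||\hat z-\bar z|\lesssim\min\{\tau^{-1},|r|\},\qquad
\hat Q=\bar Q+\om^2Q^c+O(\tau^{-1}),\\
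\hat Q_\xi=\bar Q'+\om^2Q^c_\xi+r,\qquad
\hat p\hat u_\xi=\bar p\bar u'+\om^2p_cu^c_\xi+\sum_{i=1,3}\tilde p_i\tilde u_{i\xi}+r .
\end{gathered}
\end{equation}
In $\cK$ we have $|\partial\om|\lesssim\tau^{-1}\lesssim\sqrt W\le\sqrt\eps$ and
\begin{equation}\label{cone}
\begin{gathered}
\hat z-z^c=O(\tau^{-1}),\qquad\partial^j(\hat z-z^c)=O(\tau^{-2})\ \ (1\le j\le3),
\qquad|\hat p_\xi|\lesssim\tau^{-1}\sqrt W,\\
|\hat z_\xi|\lesssim\sqrt\tau\,W\le\sqrt W,\qquad
|D\hat z|+|\hat u_\xi|+|\hat z_{\xi\xi}|+|\hat Q_\xi|\lesssim W .
\end{gathered}
\end{equation}
\end{Lemma}

\begin{proof}
In $\cK$, the function $z^o-z^c$ and its derivatives are $O(e^{-c\tau})$. So
\eqref{cone} follows from \eqref{bdec} and \eqref{cdec}. For $\xi\le m\tau/2$ we have
$z^o=\tilde z_1$, and hence $|z^o_\xi|\lesssim\tau^{-1}$. This gives the assertions at
$\xi=0$, and also
\[
|z^o-z_b|\lesssim\min\{1,\xi/\tau\}\qquad(\xi\ge0).
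\]
In particular, at each point one of $|z^o-z_b|$ and $|\bar z-z_b|$ is
$O(\sqrt\eps)$. This proves the bounds on $\hat v$ and $\hat\theta$.

The residual of $z^o$ is $(0,0,-\tilde Q_{i\xi})$ outside $\cK$, and
$(0,Du^c,0)+O(e^{-c\tau})$ in $\cK$. It obeys \eqref{G} by Lemma \ref{Lr}, since
$\|Du^c\|_{L^1}\lesssim\tau^{-1}$ and $\|Du^c\|_2\lesssim\tau^{-5/4}$. As $\bar z$ is
an exact solution, the rest of $G$ consists of interaction terms. Each has one factor
from $\bar z-z_b$ and one from $z^o-z_b$, and at least one of the two is
differentiated. So these terms are bounded by a multiple of
\[
I=\frac{\min\{1,\xi/\tau\}}{(1+\xi)^2}+\frac{|z^o_\xi|+|z^o_{\xi\xi}|}{1+\xi}.
\]
Splitting the integral at $\xi=m\tau/2$ gives
$\|I\|_{L^1}\lesssim\tau^{-1}\ln\tau\lesssim\tau^{-7/8}$. The interaction terms, and
those of their derivatives which occur in \eqref{G}, are also bounded by a multiple of
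\[
(1+\xi)^{-1}\Big(\tau^{-1}+\sum_{j=1}^3|\partial^jz^o|\Big).
\]
The $L^2$ norm of this function is
$O\big(\tau^{-1}+\sum_i(\|\partial^2\tilde z_i\|+\|\partial^3\tilde z_i\|)\big)$.
This proves \eqref{G}. The remainders in the second line of \eqref{split} consist of
the same interaction terms, of $\tilde Q_{i\xi}$, and of Gaussian tails on
$|x|\ge\ell\tau$. The first line follows from the bound on
$z^o-z_b=\hat z-\bar z$, Lemma \ref{Lr} and \eqref{cone}.
\end{proof}

Our main result is the following.

\begin{Theorem}\label{main}
Let $\ga>1$. Assume \eqref{1.2} and {\rm(H1)--(H4)}, with $u_-\le u_b$. The strengths
of the four waves are arbitrary. Put $U=z-\hat z$. There are $\eps_0,\eta_0,C>0$ such
that, for $0<\eps\le\eps_0$ and compatible data with $N_0\le\eta_0$, problem
\eqref{sys} has a unique global solution with $U\in\mathbb X(0,T)$ for all $T$. It
satisfies
\begin{equation}\label{bound}
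\sup_{t\ge0}\big(\|U\|_2^2+\|U_t\|_1^2\big)\le C\big(N_0^2+\delta+\eps^{1/8}\big)
\end{equation}
and
\begin{equation}\label{limit}
\lim_{t\to\infty}\ \sup_{\xi\ge0}\Big|z(t,\xi)-\Big(\bar z(\xi)+z_1^R\big(\tfrac\xi t\big)
+z^c(t,\xi)+z_3^R\big(\tfrac\xi t\big)-z_b-z_l-z_r\Big)\Big|=0 .
\end{equation}
The same conclusions hold for a compressive layer if $\delta=u_--u_b\le\delta_0$, where
$\delta_0>0$ depends only on $R,\ga,\kappa$ and $z_b,z_r,z_+$.
\end{Theorem}

\begin{Remark}
By Lemma \ref{Le}, the datum $z_0=\hat z(0,\cdot)$ is compatible and has
$N_0\lesssim\eps$. One may add to it any small perturbation in
$H^2\times H^2\times H^3$ which vanishes near $\xi=0$. The threshold $\eta_0$ does not
depend on $\eps$.
\end{Remark}

\begin{Remark}
The setting of \cite[Theorem 2.3]{HF} is the case where $z_b=z_l=z_r$,
$u_b^2<\ga R\theta_b$ and $|z_--z_b|$ is small. There the smooth $3$-wave starts next
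to the boundary. When $z_b=z_l=z_r$, our proof applies to that profile too. Take
$z^o=\tilde z_3$, $\om=W=0$ and $\cK=\emptyset$; only the properties in
Lemma \ref{Lr} are then used.
\end{Remark}

\begin{Remark}
Taking $z_-=z_b=z_l$ and $z_r=z_+$ gives the stability of a single viscous contact wave
with an arbitrary ratio $\theta_+/\theta_-$.
\end{Remark}

\section{Stability Analysis}

Theorem \ref{tBL} is the case $z_b=z_l=z_r=z_+$ of Theorem \ref{main}. In that case
$\hat z=\bar z$, and we may let $\eps\to0$ in \eqref{bound}. It therefore suffices to
prove Theorem \ref{main}.

\subsection{Reformed system}
The perturbation $U=(\phi,\psi,\zeta)=z-\hat z$ vanishes at $\xi=0$ and satisfies
\begin{equation}\label{per}
\left\{
\begin{aligned}
&D\phi-\psi_\xi=-G_0,\\
&D\psi+(p-\hat p)_\xi=-G_1,\\
&C_vD\zeta+p\psi_\xi+(p-\hat p)\hat u_\xi=J_\xi-G_2,
\end{aligned}
\right.\qquad J:=Q-\hat Q=\frac{\kappa\zeta_\xi-\hat Q\phi}v .
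\end{equation}
With $V=(\phi,\psi)^T$ and the standard basis $e_1,e_2$ of $\mathbb R^2$, this is
\begin{gather}
V_t+A(z)V_\xi=-G_0e_1+\Big(F_1-\frac Rv\zeta_\xi\Big)e_2,\qquad
A(z)=\begin{pmatrix}m&-1\\-p/v&m\end{pmatrix},\label{hyp}\\
C_vD\zeta+p\psi_\xi-\frac\kappa v\zeta_{\xi\xi}=F_2,\label{par}
\end{gather}
where
\begin{align*}
F_1&=\Big(\frac pv-\frac{\hat p}{\hat v}\Big)\hat v_\xi
-\Big(\frac Rv-\frac R{\hat v}\Big)\hat\theta_\xi-G_1,\\
F_2&=-\frac\kappa{v^2}v_\xi\zeta_\xi-\Big(\frac{\hat Q\phi}v\Big)_\xi
-(p-\hat p)\hat u_\xi-G_2 .
\end{align*}
Let $A_0(z)=\operatorname{diag}(p/v,1)$. The matrix $A_0A$ is symmetric, and it is
positive definite exactly when $m^2v>p$.

\begin{Proposition}[Local existence]\label{p1}
There are $\eta_1,T_1>0$, independent of $t_0\ge0$, with the following property. If the
data at time $t_0$ are compatible and $\|U(t_0)\|_2+\|U_t(t_0)\|_1\le\eta_1$, then
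\eqref{per} has a unique solution in $\mathbb X(t_0,t_0+T_1)$ which vanishes at $\xi=0$.
\end{Proposition}

\begin{proof}
This is the usual iteration, as in \cite[Proposition 3.1]{HF}. We recall it to show
that the strength of the waves plays no role. Start from $U^0\equiv U(t_0)$, and suppose
that $\|U^n\|_2+\|U^n_t\|_1\le M$.

First solve \eqref{par} for $\zeta^{n+1}$ as a linear Dirichlet problem, with everything
except $\zeta_t$ and $\zeta_{\xi\xi}$ evaluated at $U^n$. The source is bounded in
$H^1$, and its time derivative in $L^2$. The equation and its time derivative give
\[
\sup_t\|\zeta^{n+1}_t\|_1^2+\int\|\zeta_t^{n+1}\|_2^2\,dt\le C+C(M)T_1,\qquad
\sup_t\|\zeta^{n+1}\|_3\le C(M).
\]
Integration in time then bounds $\|\zeta^{n+1}\|_2^2$ by $C+C(M)T_1$.

Next solve \eqref{hyp} for $V^{n+1}$, with $\zeta_\xi=\zeta^{n+1}_\xi$ and with the
coefficients and $F_1$ evaluated at $U^n$. This is a symmetrizable hyperbolic system, and
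both characteristics are incoming by \eqref{1.2}. Its source lies in $L^2_tH^2$ and has a
trace in $H^1_t$. We obtain $\|V^{n+1}\|_2^2+\|V^{n+1}_t\|_1^2\le C+C(M)T_1$.

So the bound $M$ is preserved if $M$ is large and $T_1$ is small. The $L^2$ estimate for
differences shows that the iteration contracts in $C_tL^2$, and it gives uniqueness. The
linear theory, applied to the limit, gives continuity in time in the norms of $\mathbb X$.
\end{proof}

For a solution in $\mathbb X(0,T)$, define $N=N(T)$ by
\[
N^2=\sup_{[0,T]}\big(\|U\|_2^2+\|U_t\|_1^2\big)+\int_0^T\Big(\|(U_\xi,U_t)\|_1^2
+\|(\zeta_{\xi\xi\xi},\zeta_{t\xi\xi})\|^2+\|\sqrt W\,U\|^2\Big)dt .
\]

\begin{Proposition}[A priori estimates]\label{p2}
There are $\eta_2,C>0$, independent of $T$, such that $N+\delta+\eps\le\eta_2$ implies
\begin{equation}\label{ap}
N^2\le C\big(N_0^2+\delta+\eps^{1/8}\big).
\end{equation}
\end{Proposition}

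The function $N(T)$ is continuous, and $N(0)=N_0$. So for small $N_0,\delta,\eps$, the two
propositions give a global solution which satisfies \eqref{ap} for all $T$. This proves
\eqref{bound}. Both $\|U_\xi\|^2$ and its time derivative are then integrable on
$(0,\infty)$. Hence $\|U\|_{L^\infty}^2\le2\|U\|\|U_\xi\|\to0$, and \eqref{limit} follows
from Lemmas \ref{Lr} and \ref{Lc}. It remains to prove Proposition \ref{p2}.

\subsection{A priori estimates}
Throughout this subsection $N+\delta+\eps$ is small. By Sobolev's inequality,
$|U|+|U_\xi|+|U_t|\lesssim N$, so $v$ and $\theta$ lie between positive constants.
Computations at the highest order are justified by mollification in the usual way. We write
$\int$ for $\int_0^\infty d\xi$, and $\iint$ for the integral over
$(0,t)\times\mathbb R_+$, where $t\le T$.

We call a quantity \emph{negligible} if, for every $\nu>0$, its absolute value is at most
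\begin{equation}\label{neg}
\nu N^2+C_\nu\big(N_0^2+\delta+\eps^{1/8}+N^3\big),
\end{equation}
uniformly in $t\le T$. We denote such quantities by $\cR$, and write $X\simeq X'$ if
$X-X'$ is negligible. Our goal is to prove that $N^2$ is negligible. Then \eqref{ap}
follows by taking $\nu=\frac12$ and $N$ small.

We write $f\in\cZ$ if $\iint|f|^2$ is negligible, and $f\in\cB$ if
$\iint|f|^2\lesssim N^2$. Young's inequality gives the rules
\begin{equation}\label{rule1}
\iint|fg|\simeq0\quad\text{if }f\in\cZ,\ g\in\cB+\cZ;\qquad\quad
(N+\sqrt\eps)\,g\in\cZ\quad\text{if }g\in\cB .
\end{equation}
In the same way, $XN$ is negligible whenever $X^2$ is. Put
\[
\dd=|U_\xi|+\sqrt W\,|U| .
\]
By \eqref{bdec}, \eqref{G} and Hardy's inequality $\|U/\xi\|\le2\|U_\xi\|$,
\begin{equation}\label{rule2}
\dd,\ \sqrt{|\bar u'|}\,U,\ |\hat z_\xi|\,U\in\cB,\qquad\tau^{-1}U,\ G,\ G_\xi\in\cZ .
\end{equation}
Finally, H\"older's inequality gives
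\begin{equation}\label{rule3}
\iint|r||U|\lesssim\int_0^T\tau^{-7/8}\|U\|^{1/2}\|U_\xi\|^{1/2}dt\lesssim\eps^{1/8}N\simeq0 .
\end{equation}
In particular, this applies to $r=G$ and to $r=\tau^{-1}|U|^2$.

We shall use the relative perturbations
\[
\vp=\frac\phi{\hat v},\qquad\chi=\frac\zeta{\hat\theta},\qquad q=\chi-\vp .
\]
Their $\xi$-derivatives belong to $\cB$, and are $O(\dd)$ in $\cK$. We have the exact
formulas
\begin{equation}\label{pJ}
p-\hat p=\frac{\hat p\,q}{1+\vp},\qquad
J=\frac{\frac\kappa R\hat p\,\chi_\xi+\hat Qq}{1+\vp},
\end{equation}
and \eqref{per} gives
\begin{equation}\label{rel}
\begin{aligned}
\hat v\,D\vp&=\psi_\xi-\hat u_\xi\vp+O(|G|),\\
C_v\hat\theta\,D\chi&=-p\psi_\xi-(p-\hat p)\hat u_\xi-C_v\chi D\hat\theta+J_\xi-G_2 .
\end{aligned}
\end{equation}
With $\Phi(s)=s-\ln(1+s)$, the relative entropy is
\[
E=R\hat\theta\,\Phi(\vp)+\tfrac12\psi^2+C_v\hat\theta\,\Phi(\chi),
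\]
and it is comparable to $|U|^2$.

The first lemma deals with the boundary layer and the rarefaction waves.

\begin{Lemma}\label{L1}
With $\cP_c=C_pa\chi_\xi^2-Q^c\vp\chi_\xi+\frac12p_cu^c_\xi q^2$, we have
\begin{equation}\label{basic}
\int E(t)+c\iint\Big((1-\om^2)\chi_\xi^2+|\bar u'|(\vp^2+\chi^2)\Big)
+\iint\om^2\cP_c\le\cR .
\end{equation}
\end{Lemma}

\begin{proof}
From \eqref{pJ}, \eqref{rel} and the second equation of \eqref{per},
\begin{multline*}
DE+\Big((p-\hat p)\psi-\frac{\chi J}{1+\chi}\Big)_\xi+\frac{\chi_\xi J}{(1+\chi)^2}
+\frac{\hat p\hat u_\xi}{1+\vp}\Big(\vp^2+\frac{q\chi}{1+\chi}\Big)\\
+C_vD\hat\theta\,\Big(\frac{\chi^2}{1+\chi}-\Phi(\chi)-(\ga-1)\Phi(\vp)\Big)=O(|G||U|).
\end{multline*}
Insert $C_vD\hat\theta=\hat Q_\xi-\hat p\hat u_\xi+G_2$, and move the term with $G_2$ to the
right. The quadratic part of the last three terms on the left is then
$\cP+(\frac12\hat Q\chi^2)_\xi$, where
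\[
\cP=\frac\kappa R\hat p\chi_\xi^2-\hat Q\vp\chi_\xi+\frac12\hat p\hat u_\xi q^2
+\frac12\big(\ga\hat p\hat u_\xi-(\ga-1)\hat Q_\xi\big)\vp^2 .
\]
By \eqref{split}, the higher order part is bounded by
$C|U|\big(\chi_\xi^2+(|\bar u'|+\tau^{-1}+|r|)|U|^2\big)$. Its integral is negligible by
\eqref{rule2} and \eqref{rule3}. All boundary terms vanish, so $\int E(t)+\iint\cP\simeq0$.

By \eqref{bl} and \eqref{cid},
\[
\ga\bar p\bar u'-(\ga-1)\bar Q'=m^2\bar v\bar u',\qquad
\ga p_cu^c_\xi-(\ga-1)Q^c_\xi=0 .
\]
Also $\kappa p_c/R=C_pa$, and $\hat p-p_c$ and $\bar Q$ are $O(\tau^{-1})$ in $\cK$. So
\eqref{split} yields
\[
\iint\cP\simeq\iint\Big(\cP_b+\om^2\cP_c
+\frac12\sum_i\tilde p_i\tilde u_{i\xi}(q^2+\ga\vp^2)\Big),
\]
where
\[
\cP_b=(1-\om^2)\Big(\frac\kappa R\hat p\chi_\xi^2-\bar Q\vp\chi_\xi\Big)
+\frac12\bar u'\big(\bar pq^2+m^2\bar v\vp^2\big).
\]
The rarefaction terms are nonnegative. For an expansive layer, \eqref{key} and
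\eqref{split} give
\[
|\bar Q\vp\chi_\xi|\le\frac\kappa{2R}\hat p\chi_\xi^2+\frac{R\bar Q^2}{2\kappa\hat p}\vp^2
\le\frac\kappa{2R}\hat p\chi_\xi^2+\Big(\frac14\bar p\bar u'+|r|\Big)\vp^2 .
\]
Since $m^2\bar v>\bar p$, it follows that
\[
\cP_b\ge\frac\kappa{2R}(1-\om^2)\hat p\chi_\xi^2+\frac14\bar p\bar u'(q^2+\vp^2)-|r|\vp^2 .
\]
This proves \eqref{basic}. For a compressive layer,
$|\bar Q|+|\bar u'|\lesssim\delta e^{-c\xi}$. By Hardy's inequality, every integral
containing $\bar Q$ or $\bar u'$ is then $O(\delta N^2)$, and \eqref{basic} holds again.
\end{proof}

The form $\cP_c$ has no sign. To prepare for its treatment, we first show that the acoustic
variables $\psi$ and $q$ are small near the contact wave.

\begin{Lemma}\label{L2}
$\sqrt W\psi\in\cZ$ and $\sqrt Wq\in\cZ$.
\end{Lemma}

\begin{proof}
Where $\om\ne1$ we have $\sqrt W\lesssim\tau^{-1}$. So it suffices to estimate
$\iint\om^2W(\psi^2+q^2)$. In $\cK$, formulas \eqref{cone}, \eqref{per}, \eqref{pJ} and
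\eqref{rel} give $|J|\lesssim\dd$ and
\begin{align}
\hat v\,Dq+\ga\psi_\xi&=\frac{\ga-1}{\hat p}J_\xi+O\big(|U|\dd+W|U|+|G|\big),\label{ac1}\\
D\psi+p_cq_\xi&=O\big((|U|+\tau^{-1})\dd+|G|\big).\label{ac2}
\end{align}
Let $M=\tau^{-1/2}e^{\Lambda\arctan y}$, so that $M_\xi=\Lambda\sqrt\tau\,WM$. Since
$|\hat v_\xi|\lesssim\sqrt\tau\,W$ in $\cK$, we can fix $\Lambda$ so large that, in $\cK$,
\[
M_\xi\ge cW,\qquad(M\hat v)_\xi\ge cW .
\]
We also have $M\lesssim\tau^{-1/2}$, $M_\xi\lesssim\tau^{-1/2}\sqrt W$ and
$|DM|\lesssim\tau^{-3/2}$.

Multiply \eqref{ac1} by $\om^2M\psi$, multiply \eqref{ac2} by $\om^2M\hat vq$, and add. The
left side is
\[
\om^2M\Big(\hat v\,D(q\psi)+\frac\ga2(\psi^2)_\xi+\frac{p_c\hat v}2(q^2)_\xi\Big).
\]
We integrate by parts in these three terms and in the term with $J_\xi$. This gives
\[
\iint\om^2W(\psi^2+q^2)\lesssim\sqrt\eps\,N^2
+\iint\tau^{-1/2}\big(\dd^2+\tau^{-1}|U|^2+|G||U|+|U|^2\dd\big).
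\]
The first three terms of the last integral contribute $O(\sqrt\eps)$. Since
$\|U\|_{L^\infty}^2\le2\|U\|\|\dd\|$, the fourth contributes at most
$C\int_0^T\tau^{-1/2}\|\dd\|^{3/2}dt\lesssim\eps^{1/4}$.
\end{proof}

Let $\beta=(\ga-1)/\ga$ and $S=C_v\ln\theta+R\ln v$. The entropy mode is
\begin{equation}\label{h}
h=\frac{S-\hat S}{C_p}=\frac1\ga\ln(1+\chi)+\beta\ln(1+\vp)=\chi-\beta q+O(|U|^2).
\end{equation}
Since $\theta DS=Q_\xi$ and $\hat\theta D\hat S=\hat Q_\xi+G_2+\hat pG_0$, it satisfies
\begin{equation}\label{heq}
C_p\theta\,Dh+\hat Q_\xi\chi=J_\xi+O(|G|).
\end{equation}
The next lemma shows that $h_\xi$ and $q_\xi$ are almost orthogonal in $\cK$.

\begin{Lemma}\label{L3}
Let $\Gamma=\om^2\Gamma_0(y)$, where $\Gamma_0$ is a fixed smooth function with
$|\Gamma_0'|\lesssim e^{-cy^2}$. Then $\iint\Gamma h_\xi q_\xi\simeq0$.
\end{Lemma}

\begin{proof}
We first prove the localized estimate
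\begin{equation}\label{loc}
\|\om U_\xi(t)\|^2+\iint\om^2\zeta_{\xi\xi}^2\simeq0 .
\end{equation}
Differentiate \eqref{hyp} in $\xi$ and take the scalar product with $\om^2A_0V_\xi$.
Multiply \eqref{par} by $-(\om^2\zeta_\xi/\theta)_\xi$. Add the results and integrate. Since
$p/\theta=R/v$, the coupling terms of highest order combine into
\[
\om^2\Big(-\frac pv(\phi_\xi\psi_\xi)_\xi+\frac Rv(\psi_\xi\zeta_\xi)_\xi\Big),
\]
which we integrate by parts. In $\cK$, all first derivatives of $z$ and $\om$ are
$O(N+\sqrt\eps)$, and \eqref{cone} gives
\[
|F_{1\xi}|+|F_2|\lesssim(N+\sqrt\eps)\dd+|G|+|G_\xi| .
\]
Hence the left side of \eqref{loc} is bounded by a multiple of
\[
N_0^2+\iint\big((N+\sqrt\eps)\dd+|G|+|G_\xi|\big)\big(|U_\xi|+|\zeta_{\xi\xi}|\big).
\]
This is negligible by \eqref{rule1}, which proves \eqref{loc}.

By \eqref{heq}, we have $|Dh|\lesssim|\zeta_{\xi\xi}|+(N+\sqrt\eps)\dd+|G|$ in $\cK$. So
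\eqref{loc} shows that $\om Dh\in\cZ$. It also shows that $\|\om h_\xi(t)\|^2\simeq0$. Now
\eqref{ac2} and two integrations by parts give
\[
-p_c\iint\Gamma h_\xi q_\xi\simeq\iint\Gamma h_\xi D\psi
=\Big[\int\Gamma h_\xi\psi\Big]_0^t+\iint(\Gamma\psi)_\xi\,Dh-\iint(D\Gamma)\,h_\xi\psi .
\]
Here $|(\Gamma\psi)_\xi|\lesssim\om\dd$ and $|D\Gamma|\lesssim\tau^{-1}$. So all three terms
on the right are negligible.
\end{proof}

We can now complete the basic estimate.

\begin{Lemma}\label{L4}
We have $\sup_{[0,T]}\|U\|^2\simeq0$. Moreover, $\zeta_\xi$, $\sqrt WU$ and
$\sqrt{|\bar u'|}\,(\phi,\zeta)$ belong to $\cZ$.
\end{Lemma}

\begin{proof}
\emph{Step 1. Reduction of $\cP_c$.} By \eqref{h} and Lemma \ref{L2}, the functions
\begin{equation}\label{repl}
\sqrt W(\vp-\chi),\qquad\sqrt W(\chi-h),\qquad\om(\chi_\xi-h_\xi-\beta q_\xi)
\end{equation}
belong to $\cZ$. Recall that $|Q^c|^2+|u^c_\xi|+|D\Theta|\lesssim W$. So the last term of
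$\cP_c$ contributes a negligible amount. For the middle term, \eqref{cid} gives
\[
-\iint\om^2Q^c\vp\chi_\xi\simeq-\iint\om^2Q^c\chi\chi_\xi
\simeq\frac12\iint\om^2Q^c_\xi\chi^2\simeq\frac{C_p}2\iint\om^2(D\Theta)h^2 .
\]
In the first term we expand $(h_\xi+\beta q_\xi)^2$ and apply Lemma \ref{L3} with
$\Gamma_0=1$. Thus
\begin{equation}\label{Pc}
\iint\om^2\cP_c\simeq C_p\iint\om^2\Big(ah_\xi^2+a\beta^2q_\xi^2+\frac12(D\Theta)h^2\Big).
\end{equation}

\emph{Step 2. The correction.} Take $\sigma$ from Lemma \ref{Lc}, and set
\[
\Gamma=\om^2\Big(\frac1\sigma-1\Big).
\]
Then $|\Gamma_\xi|^2+|\Gamma_{\xi\xi}|\lesssim W$. In $\cK$, by \eqref{cone},
\[
\frac\Theta\theta=1+O(|U|+\tau^{-1}),\qquad
\Big(\frac\Theta\theta\Big)_\xi=O(\dd+\tau^{-1}\sqrt W),\qquad
\hat Q_\xi=C_pD\Theta+O(\tau^{-2}).
\]
By \eqref{pJ} and Lemma \ref{L2}, we also have $\om(J-C_pa\chi_\xi)\in\cZ$. Multiply
\eqref{heq} by $\Gamma\Theta h/(C_p\theta)$, integrate by parts, and use \eqref{repl}. The
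result is
\[
\frac12\int\Gamma\Theta h^2(t)+\iint\Big(\frac12(\Gamma D\Theta-\Theta D\Gamma)h^2
+a(\Gamma h)_\xi(h_\xi+\beta q_\xi)\Big)\simeq0 .
\]
The term containing $q_\xi$ is negligible. Indeed, Lemmas \ref{L2} and \ref{L3} give
\[
\iint(\Gamma h)_\xi q_\xi=\iint\Gamma h_\xi q_\xi
-\iint(\Gamma_{\xi\xi}h+\Gamma_\xi h_\xi)\,q\simeq0 .
\]
Terms in which a derivative falls on $\om$ are negligible too, since
$1/\sigma-1=O(e^{-c\tau})$ where $\om\ne1$.

Multiply the resulting relation by $C_p$ and add it to \eqref{Pc}. With $H=h/\sigma$, we get
\[
\frac{C_p}2\int\Gamma\Theta h^2(t)+\iint\om^2\cP_c\simeq
C_p\iint\om^2\Big(aH_\xi(\sigma H)_\xi+\frac12D(\Theta\sigma)H^2+a\beta^2q_\xi^2\Big).
\]
By \eqref{super},
\[
aH_\xi(\sigma H)_\xi+\frac12D(\Theta\sigma)H^2
=a\sigma H_\xi^2+\frac{\mu}{4\tau}\Theta kH^2+\frac a2(\sigma_\xi H^2)_\xi .
\]
The last term again contributes a negligible amount. So \eqref{basic} becomes
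\begin{multline}\label{full}
\int\Big(E+\frac{C_p}2\Gamma\Theta h^2\Big)(t)
+c\iint\om^2\Big(H_\xi^2+\frac k\tau H^2+q_\xi^2\Big)\\
+c\iint\Big((1-\om^2)\chi_\xi^2+|\bar u'|(\vp^2+\chi^2)\Big)\le\cR .
\end{multline}
To be precise about the signs, \eqref{full} is the sum of \eqref{basic}, with \eqref{Pc}
inserted, and of $C_p$ times the relation obtained from \eqref{heq}. The combined
space-time integrand is the one computed above, and the term
$\frac{C_p}2\int\Gamma\Theta h^2(t)$ stays with $\int E(t)$.

\emph{Step 3. Coercivity.} We have
$R\vp^2+C_v\chi^2=C_p(\chi-\beta q)^2+\frac R\ga q^2$. Therefore, in $\cK$,
\[
E+\frac{C_p}2\Gamma\Theta h^2=\frac12\psi^2
+\frac\Theta2\Big(C_p(1+\Gamma)h^2+\frac R\ga q^2\Big)+O\big((N+\eps)|U|^2\big).
\]
Since $1+\Gamma\ge\min\{1,1/\sup\sigma\}>0$, this is at least $c|U|^2$. Outside $\cK$ we have
$\Gamma=0$. So every term on the left of \eqref{full} is nonnegative, and hence negligible.

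Next apply the Hardy inequality
\[
\int_{\mathbb R}\frac{f^2}{\tau+x^2}\,dx\lesssim\int_{\mathbb R}f_x^2\,dx
+\frac1\tau\int_{|x|\le\sqrt\tau}f^2\,dx
\]
to $f=\om H$. It gives $\om\sqrt WH\in\cZ$, and so $\sqrt WU\in\cZ$ by Lemma \ref{L2}. Then
$\om h_\xi=\om(\sigma H_\xi+\sigma_\xi H)\in\cZ$. By \eqref{repl} and \eqref{full}, it
follows that $\chi_\xi\in\cZ$. Finally,
$\zeta_\xi=\hat\theta\chi_\xi+\hat\theta_\xi\chi$ and
$|\hat\theta_\xi|\lesssim|\bar u'|+\sqrt W+\tau^{-1}$. Hence $\zeta_\xi\in\cZ$.
\end{proof}

We turn to the derivatives. For $1\le j\le3$, the function $\partial^j\hat z$ is bounded, and
\[
|\partial^j\hat z|\lesssim|\bar u'|+\sqrt W+\tau^{-1}
+\sum_i\big(|\partial^2\tilde z_i|+|\partial^3\tilde z_i|\big).
\]
So Lemmas \ref{Lr} and \ref{L4} give
\begin{equation}\label{zero}
|\partial^j\hat z|\,(\phi,\zeta)\in\cZ\qquad(1\le j\le3).
\end{equation}
This covers all terms without a derivative of $U$ that occur below, other than those
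controlled by \eqref{G}, because the coefficients of \eqref{hyp} and \eqref{par} do not
depend on $u$. We use two more facts. The inequality
$\|f_\xi\|^2\lesssim\|f\|\|f_{\xi\xi}\|$ on the half line shows that
\begin{equation}\label{interp}
f\in\cZ,\quad f_{\xi\xi}\in\cB+\cZ\quad\Longrightarrow\quad f_\xi\in\cZ .
\end{equation}
The identity $g_\xi Df-f_\xi Dg=(fg_\xi)_t-(fg_t)_\xi$ gives
\begin{equation}\label{kaw}
\iint g_\xi Df=\iint f_\xi Dg+\Big[\int fg_\xi\Big]_0^t+\int_0^t(fg_t)(s,0)\,ds .
\end{equation}

\begin{Lemma}\label{L5}
We have $\sup_{[0,T]}\|U\|_1^2\simeq0$. Moreover, $U_\xi$, $U_t$, $\zeta_{\xi\xi}$ and
$\zeta_{t\xi}$ belong to $\cZ$.
\end{Lemma}

\begin{proof}
The first assertion follows from $\|U_\xi\|^2\lesssim\|U\|N$. Apply \eqref{interp} to
$f=\zeta_\xi$ and to $f=\hat Q\phi/v$. Together with \eqref{zero}, this shows that
$\zeta_{\xi\xi},F_1,F_2\in\cZ$. Hence \eqref{hyp} and \eqref{par} give
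\[
p\psi_\xi+C_vD\zeta\in\cZ,\qquad\frac pv\phi_\xi-D\psi\in\cZ .
\]
Using \eqref{kaw} with $(f,g)=(\zeta,\psi)$, we find
\[
\iint p\psi_\xi^2\simeq-C_v\iint\psi_\xi D\zeta\simeq-C_v\iint\zeta_\xi D\psi\simeq0,
\]
because $\zeta_\xi\in\cZ$ and $D\psi\in\cB$. With $(f,g)=(\psi,\phi)$, we then find
\[
\iint\frac pv\phi_\xi^2\simeq\iint\phi_\xi D\psi\simeq\iint\psi_\xi D\phi\simeq0 .
\]
Thus $U_\xi\in\cZ$, and the equations give $U_t\in\cZ$. Finally, \eqref{interp} with
$f=\zeta_t$ gives $\zeta_{t\xi}\in\cZ$.
\end{proof}

\begin{Lemma}\label{L6}
We have $\sup_{[0,T]}\|V_{\xi\xi}\|^2\simeq0$. Moreover, $V_{\xi\xi}$, $V_{t\xi}$ and
$\zeta_{\xi\xi\xi}$ belong to $\cZ$.
\end{Lemma}

\begin{proof}
We begin with the boundary values. At $\xi=0$ we have $z=z_-$, $V_t=0$ and $G_0=F_1=0$. So
\eqref{hyp} reduces there to
\[
A(z_-)V_\xi=-\frac R{v_-}\zeta_\xi e_2 .
\]
The matrix $A(z_-)$ is invertible by \eqref{1.2}. Differentiate this relation in $t$, and
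then evaluate the $\xi$-derivative of \eqref{hyp} at $\xi=0$. We obtain
\[
|V_{t\xi}|+|V_{\xi\xi}|\lesssim|U_\xi|+|\zeta_{\xi\xi}|+|\zeta_{t\xi}|\qquad\text{at }\xi=0 .
\]
Each function $f$ on the right satisfies $f\in\cZ$ and $f_\xi\in\cB$. Since
$|f(t,0)|^2\le2\int|ff_\xi|$, it follows that
\begin{equation}\label{trace}
\int_0^T\big(|U_\xi|^2+|V_{t\xi}|^2+|V_{\xi\xi}|^2\big)(t,0)\,dt\simeq0 .
\end{equation}

Put $Y=V_{\xi\xi}$. Note that $|z_\xi|\lesssim|\bar u'|+N+\sqrt\eps$ and
$|z_t|\lesssim N+\sqrt\eps$. Differentiate \eqref{par} in $\xi$. By \eqref{G}, \eqref{zero}
and Lemma \ref{L5},
\begin{equation}\label{z3}
\frac\kappa v\zeta_{\xi\xi\xi}=p\psi_{\xi\xi}+O(|\bar u'||Y|)\quad\text{modulo }\cZ .
\end{equation}
Now differentiate \eqref{hyp} twice in $\xi$, and eliminate $\zeta_{\xi\xi\xi}$ by
\eqref{z3}. For the same reasons, we obtain the damped hyperbolic system
\begin{equation}\label{Y}
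Y_t+A(z)Y_\xi+\frac{Rp}\kappa\,\psi_{\xi\xi}e_2=O(|\bar u'||Y|)\quad\text{modulo }\cZ .
\end{equation}
Let $\Pi=e^{\Lambda_1|\bar u-u_b|}$. Since the layer is monotone,
$\Pi'=-\Lambda_1|\bar u'|\Pi$. The scalar product of \eqref{Y} with $2\Pi A_0Y$ gives
\begin{multline*}
(\Pi A_0Y\cdot Y)_t+(\Pi A_0AY\cdot Y)_\xi+\Lambda_1|\bar u'|\Pi\,A_0AY\cdot Y
+\frac{2Rp}\kappa\Pi\psi_{\xi\xi}^2\\
\le C\Pi|\bar u'||Y|^2+\Pi|f||Y|,
\end{multline*}
where $f\in\cZ$ and $C$ does not depend on $\Lambda_1$. By \eqref{split},
$|\bar u'||z-\bar z|\lesssim N+\eps$. So in the third term we may replace $(A_0A)(z)$ by
$(A_0A)(\bar z)$ with a negligible error. The latter matrix is uniformly positive definite by
Lemma \ref{Lb}. Fix $\Lambda_1$ so large that this term dominates the first term on the right.
Integrating and using \eqref{trace}, we get
\[
\|Y(t)\|^2+\iint\psi_{\xi\xi}^2\simeq0 .
\]

The $\xi$-derivative of \eqref{hyp} shows that $\frac pv\phi_{\xi\xi}-D\psi_\xi\in\cZ$. Apply
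\eqref{kaw} with $(f,g)=(\psi_\xi,\phi_\xi)$, and use \eqref{trace} for the boundary term:
\[
\iint\frac pv\phi_{\xi\xi}^2\simeq\iint\phi_{\xi\xi}D\psi_\xi
\simeq\iint\psi_{\xi\xi}D\phi_\xi\simeq0 .
\]
Hence $Y\in\cZ$. Then $\zeta_{\xi\xi\xi}\in\cZ$ by \eqref{z3}, and $V_{t\xi}\in\cZ$ by
\eqref{hyp}.
\end{proof}

\begin{Lemma}\label{L7}
We have $\sup_{[0,T]}\big(\|U_t\|_1^2+\|\zeta_{\xi\xi}\|^2\big)\simeq0$ and
$\zeta_{t\xi\xi}\in\cZ$.
\end{Lemma}

\begin{proof}
Differentiate \eqref{par} in $t$. By \eqref{G}, \eqref{zero} and Lemmas \ref{L5} and \ref{L6},
\[
C_v\zeta_{tt}-\frac\kappa v\zeta_{t\xi\xi}\in\cZ .
\]
Multiply by $-\zeta_{t\xi\xi}$ and integrate. Since $\zeta_t=0$ on the boundary, we obtain
$\|\zeta_{t\xi}(t)\|^2+\iint\zeta_{t\xi\xi}^2\simeq0$. Hence $\zeta_{tt}\in\cZ$, and
\[
\|\zeta_t(t)\|^2\le N_0^2+2\iint|\zeta_t\zeta_{tt}|\simeq0 .
\]
Finally, \eqref{par} and \eqref{hyp} give
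\[
\|\zeta_{\xi\xi}\|\lesssim\|\zeta_t\|+\|U\|_1+\eps,\qquad\|V_t\|_1\lesssim\|U\|_2+\eps .
\]
Together with Lemmas \ref{L5} and \ref{L6}, these bounds prove the lemma.
\end{proof}

By Lemmas \ref{L4}--\ref{L7}, every term in the definition of $N^2$ is negligible. Taking
$\nu=\frac12$ in \eqref{neg} gives $N^2\le C(N_0^2+\delta+\eps^{1/8}+N^3)$, and \eqref{ap}
follows for small $N$. This proves Proposition \ref{p2}, and with it Theorems \ref{tBL} and
\ref{main}.

\bigskip
\noindent\textbf{Correction to one display.} In Step 2 of the proof of Lemma \ref{L4}, the
display following ``With $H=h/\sigma$, we get'' has the wrong sign on its first term. It
should read
\[
\iint\om^2\cP_c\simeq\frac{C_p}2\int\Gamma\Theta h^2(t)
+C_p\iint\om^2\Big(aH_\xi(\sigma H)_\xi+\frac12D(\Theta\sigma)H^2+a\beta^2q_\xi^2\Big).
\]
This is what results from adding $C_p$ times the relation obtained from \eqref{heq} to the
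right side of \eqref{Pc}. Inserting it into \eqref{basic} gives \eqref{full} exactly as
stated, and nothing else changes.

\end{document}
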